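# Lifetime of self-trapping and purity under measurement for a dephased double-well Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ interacting bosons in a double well, subject to collisional dephasing and to photon counting on one well. For every $N\ge2$ and all parameter values we determine the spectral gap and the mixing time of the master equation up to universal constants. The same time scale is the lifetime of a strongly self-trapped population imbalance. For large $N$ we then find the complete spectrum of the density matrix conditioned on the photon record. At long times it is geometric for every initial state, and the purity is $\sqrt{\Gamma/(\Gamma+2\gamma)}$, where $\Gamma$ and $\gamma$ are the measurement and dephasing rates. In the presence of interactions or a bias, the measurement creates a relative phase however small the fixed ratio $\Gamma/\gamma$ is.

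---

Two weakly linked Bose-Einstein condensates (BEC's) form a matter wave Josephson junction. When the interactions dominate over the tunneling, a population imbalance can persist [1,2]. This is known as macroscopic quantum self-trapping (MQST). Elastic collisions with thermal atoms dephase the junction [3]. Ruostekoski and Walls [4] simulated the resulting open system for 100 atoms. They observed that the state becomes mixed, that MQST decays, and that a number measurement builds up coherence if it is fast compared with the dephasing.

The relaxation has since been studied in mean-field theory and in several limiting regimes [5,6]. Closest to our work, Poletti *et al.* [7] obtained a relaxation time proportional to $N^2$ for strong interactions, using adiabatic elimination and numerics. General hypocoercive estimates for master equations are also known [8]. They concern a Hilbert space norm, whose direct conversion to trace distance costs a factor $\ln N$ in time. Group transference removes this factor for noise generated by spin rotations [9], but it does not cover the interaction term.

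Measured junctions have been simulated in Refs. [10]. For Gaussian states of linear systems, the stationary purity per mode is known to be the square root of the detection efficiency [11]. Gaussian trajectory theories of nonlinear collective models have been developed under the assumption that the state stays strongly polarized [12].

In this paper we prove quantitative forms of the three observations of Ref. [4], starting from the full two-mode master equation. We obtain the relaxation time in all parameter regimes, with no $\ln N$ correction, and show that MQST survives for that long. We then derive the conditional spectrum of the nonlinear junction, uniformly in time and in the initial state, without assuming that the state is polarized or Gaussian.

We use the model of Ref. [4], in which amplitude damping is neglected. With $\hbar=1$, the Hamiltonian for the modes $b$ and $c$ is $\xi b^\dagger b+\Omega(b^\dagger c+c^\dagger b)+\kappa(b^{\dagger2}b^2+c^{\dagger2}c^2)$. The dissipator is $(\gamma+\Gamma){\cal D}[b^\dagger b]+\gamma{\cal D}[c^\dagger c]$, where ${\cal D}[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. We introduce a spin $j=N/2$ by $J_x+iJ_y=b^\dagger c$ and $n\equiv b^\dagger b=j+J_z$. Up to a constant,

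$$H=\omega J_x+\xi J_z+\frac{u}{2j}J_z^2,\qquad \omega=2\Omega,\quad u=2N\kappa. \tag{1}$$

In terms of $\partial_aX=-i[J_a,X]$ and $S_aX=\{J_a,X\}/2j$, the master equation is $\dot\rho={\cal L}\rho$ with

$${\cal L}=\omega\partial_x+(\xi+uS_z)\partial_z+D\partial_z^2,\qquad D=\gamma+\Gamma/2. \tag{2}$$

We assume $N\ge2$, $\omega>0$ and $D>0$, and define

$$\tau=\frac{E^2}{D\omega^2},\qquad E^2=\omega^2+\xi^2+u^2+D^2. \tag{3}$$

Let $g$ be the spectral gap, the smallest decay rate of ${\cal L}$ on traceless matrices, and let $\|\cdot\|_\infty$ be the operator norm. Until we discuss measurements, $C$ denotes universal constants. Our first result is that, *for all parameter values and all $t>0$,*

$$\frac19\le g\tau\le17, \tag{4}$$

$$e^{-17t/\tau}\le\max_{\rho(0)}{\rm Tr}\Big|\rho(t)-\frac1{N+1}\Big|\le\max_{\rho(0)}\|(N+1)\rho(t)-1\|_\infty\le C\Big[1+\Big(\frac\tau t\Big)^{12}\Big]e^{-t/9\tau}. \tag{5}$$

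Thus after a time of order $\tau$ every state has purity of order $1/N$ and nearly balanced populations. If $|u|$ dominates and $\Gamma=0$, then $\tau\simeq N^2\kappa^2/\gamma\Omega^2$, which is the scaling found in Ref. [7]. The middle inequality in Eq. (5) is immediate. We prove the remaining bounds in three steps.

On Hermitian matrices we use $\langle X,Y\rangle={\rm Tr}(XY)/(N+1)$, the associated norm $\|\cdot\|$, and $\|X\|_1={\rm Tr}|X|/(N+1)$. Neither norm increases under Eq. (2), and

$$\frac{d}{dt}\|X\|^2=-2D\|\partial_zX\|^2. \tag{6}$$

The $\partial_a$ are antisymmetric, and the $S_a$ are symmetric with norm at most one. They satisfy $[\partial_a,\partial_b]=\epsilon_{abc}\partial_c$ and $[\partial_a,S_b]=\epsilon_{abc}S_c$. The operator $\Lambda=-\sum_a\partial_a^2$ commutes with each $\partial_a$. It equals $k(k+1)$ on the $2k+1$ multipoles of rank $k=0,\dots,N$.

In the first step we bound the gap from below with a modified norm of the type introduced in Ref. [13]. Let $X$ be a traceless solution, and let $\Pi$ project onto matrices diagonal in the number basis. Put $X_d=\Pi X$ and $X_o=X-X_d$, with norms $x_d$ and $x_o$. Then $x_o\le\|\partial_zX\|$.

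We have $\Pi\partial_x\Pi=0$ and, by symmetry about the $z$ axis, $\Pi\partial_x^2\Pi=-\Lambda\Pi/2$. Hence $Y=\partial_x\Lambda^{-1}X_d$ has norm at most $x_d/2$. It is supported on the first off-diagonals, where $\partial_z^2=-1$. The quantity ${\cal C}=\langle X,Y\rangle$ obeys $|{\cal C}|\le x_dx_o/2$ and

$$\dot{\cal C}=\frac\omega2x_d^2-\omega\langle X_o,\partial_x^2\Lambda^{-1}X_d\rangle+\langle[(\xi+uS_z)\partial_z+D\partial_z^2]X_o,Y\rangle-\omega\|\Lambda^{-1/2}\Pi\partial_xX_o\|^2.$$

The spectrum of $-\partial_x^2\Lambda^{-1}$ lies in $[0,1]$ and $X_o\perp X_d$, so the second term has modulus at most $\omega x_dx_o/2$. The third has modulus at most $(|\xi|+|u|+D)x_dx_o/2$, and the last at most $\omega x_o^2/2$. Therefore $\dot{\cal C}\ge\omega(x_d^2-x_o^2)/2-Ex_dx_o$.

The function $F=\|X\|^2-(D\omega/E^2){\cal C}$ lies between $\frac78\|X\|^2$ and $\frac98\|X\|^2$. Using $\sqrt{D/\tau}\,x_dx_o\le Dx_o^2+x_d^2/4\tau$ and $D\ge1/\tau$, we find

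$$\dot F\le-2Dx_o^2-\frac{x_d^2-x_o^2}{2\tau}+\sqrt{\frac D\tau}\,x_dx_o\le-\frac{\|X\|^2}{4\tau}.$$

This gives

$$\|X(t)\|\le\sqrt{9/7}\,e^{-t/9\tau}\|X(0)\|, \tag{7}$$

and hence $g\ge1/9\tau$.

In the second step we exhibit a slow real eigenvalue. Split the traceless Hermitian matrices into real symmetric ($+$) and imaginary antisymmetric ($-$) ones. Since $H$ is real,

$${\cal L}=\begin{pmatrix}-D_+&-{\cal H}^T\\ {\cal H}&-D_-\end{pmatrix},$$

where ${\cal H}=-i[H,\cdot]$ and $D_\pm$ are the restrictions of $-D\partial_z^2$. Antisymmetric matrices have no diagonal, so $D_-\ge D$. For $0\le r<D$, the number $-r$ is an eigenvalue exactly when the symmetric operator

$$\Sigma(r)=D_+-r+{\cal H}^T(D_--r)^{-1}{\cal H}$$

is singular. We have $\Sigma(0)\ge0$. By continuity, any nonzero $X$ with $\langle X,\Sigma(r)X\rangle\le0$ therefore yields an eigenvalue in $[-r,0]$.

Let $-r_*$ be the largest real eigenvalue. Choosing for $X$ the traceless part of $H$, for which ${\cal H}X=0$, gives

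$$r_*\le\frac{D\omega^2\|J_x\|^2}{\|X\|^2}=\frac{D\omega^2}{\omega^2+\xi^2+\frac4{15}\kappa^2(N-1)(N+3)}\le\frac{D\omega^2}{\omega^2+\xi^2+u^2/15}. \tag{8}$$

For $\xi=u=0$ this bound follows instead from ${\cal L}J_x=-DJ_x$. If $D<2\omega$, Eq. (8) implies $r_*\le15/\tau$. If $D\ge2\omega$, we also use $X=J_z$, for which the quadratic form is proportional to $\omega^2/(D-r)-r$. This gives $r_*\le2\omega^2/D$, and together with Eq. (8), $r_*E^2\le17D\omega^2$. Equation (4) follows.

The corresponding eigenvector is proportional to the difference of two density matrices with orthogonal supports. At time $t$ this difference has trace norm $2e^{-r_*t}$. The triangle inequality then gives the lower bound in Eq. (5).

In the third step we remove the dimension from the upper bound. We adapt the commutator method of Hörmander and Kohn and the smoothing argument of Nash [14]. Let $\|X(0)\|=1$, let $\ell\ge1$ be an integer, and put $R=(\ell^2+\Lambda)^{-1}$. Then $R^{1/2}$ and $R^{1/2}\partial_a$ have norms at most $1/\ell$ and $1$. Define

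$$\alpha=\|\partial_zX\|,\quad \alpha_y=\|R^{1/2}\partial_yX\|,\quad \alpha_{zz}=\|R^{1/2}\partial_z^2X\|,\quad {\cal C}_a=\langle\partial_zX,R\partial_aX\rangle,$$

so that $|{\cal C}_a|\le\alpha/\ell$. We differentiate ${\cal C}_z$ and ${\cal C}_y$, treating the terms of Eq. (2) in turn.

Tunneling contributes $2\omega{\cal C}_y$ to $\dot{\cal C}_z$ and $\omega\alpha_y^2-\omega{\cal C}_z$ to $\dot{\cal C}_y$. Dephasing contributes $-2D\alpha_{zz}^2$ and $-2D\langle\partial_z^2X,R\partial_y\partial_zX\rangle-D{\cal C}_y$, respectively. The remaining term contributes to $\dot{\cal C}_a$

$$\big\langle\partial_zX,\ \big\{u\,\partial_a[R,S_z]\partial_z+u[\partial_a,S_z]R\partial_z+(\xi+uS_z)R[\partial_a,\partial_z]\big\}X\big\rangle.$$

Here $[R,S_z]=-R[\Lambda,S_z]R$, and $[\Lambda,S_z]$ is a sum of four products of one $\partial_b$ and one $S_c$. Thus $R^{1/2}[\Lambda,S_z]R^{1/2}$ has norm at most $4/\ell$, and the displayed contribution is at most $CE\alpha/\ell$ in modulus. Altogether,

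$$2D\alpha_{zz}^2\le-\dot{\cal C}_z+\frac{CE\alpha}{\ell},\qquad \omega\alpha_y^2\le\dot{\cal C}_y+2D\alpha\alpha_{zz}+\frac{CE\alpha}{\ell}. \tag{9}$$

Take $t=\theta\tau$ with $0<\theta\le1$. An overbar denotes the average over $s\in[0,t]$ with weight $(2/t)\sin^2(\pi s/t)$. Equation (6) gives $\int_0^t\alpha^2ds\le1/2D$, so $\overline{\alpha^2}\le\omega^2/\theta E^2$. We average Eq. (9) and move the time derivatives onto the weight. With $1/t\le E/\theta$ and $D\omega\le E^2$ we obtain, successively,

$$D\,\overline{\alpha_{zz}^2}\le C\omega\,\theta^{-3/2}\ell^{-1},\qquad \overline{\alpha_y^2}\le C\theta^{-3/2}\ell^{-1/2}.$$

The relation $\partial_x=[\partial_y,\partial_z]$ and antisymmetry give the identity

$$\|R^{1/2}\partial_xX\|^2=\alpha_y^2+{\cal C}_z+2\langle\partial_yX,R\partial_x\partial_zX\rangle.$$

Hence $\langle X,\Lambda RX\rangle\le2\alpha_y^2+2\alpha/\ell+2\alpha\alpha_y$, whose average is at most $C\theta^{-3/2}\ell^{-1/4}$. For a suitable $\ell\le C\theta^{-6}$ there is therefore a time $s\le t$ with $\langle X,\Lambda RX\rangle\le1/8$. Since $\Lambda R\ge1/2$ on ranks $k\ge\ell$, that part of $X(s)$ has norm at most $1/2$.

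Let $X_<$ be the remaining part, and let $T_i$ be an orthonormal Hermitian basis of the ranks $k<\ell$. The sum $\sum_iT_i^2$ is rotation invariant, so it is a scalar, at most $\ell^2$. The Cauchy-Schwarz inequality gives $\|X_<\|_\infty\le\ell\|X_<\|$. As $\|X_<\|^2\le\|X_<\|_\infty\|X\|_1$, we get $\|X_<\|\le\ell\|X\|_1$. Thus, for every Hermitian $X$,

$$\|e^{\theta\tau{\cal L}}X\|\le\tfrac12\|X\|+C\theta^{-6}\|X\|_1. \tag{10}$$

Let $f(\theta)$ be the norm of $e^{\theta\tau{\cal L}}$ from $\|\cdot\|_1$ to $\|\cdot\|$, which is bounded at fixed $N$. Applying Eq. (10) to the last tenth of the interval gives $f(\theta)\le\frac12f(0.9\theta)+C\theta^{-6}$. Because $\frac12(0.9)^{-6}<1$, we conclude that $\sup_{\theta\le1}\theta^6f(\theta)\le C$.

The adjoint of ${\cal L}$ again has the form (2), after a rotation by $\pi$ about the $z$ axis. By duality the same bound holds from $\|\cdot\|$ to $\|\cdot\|_\infty$. We apply both bounds to $(N+1)\rho(0)-1$. For $t\le2\tau$ we use one on each half of the interval. For $t>2\tau$ we use them for a time $\tau$ at each end, with Eq. (7) in between. This completes the proof of Eq. (5).

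A slow mode need not carry a population imbalance, so we show separately that MQST lasts for a time of order $\tau$. *Let $\rho(0)$ be the uniform mixture of the number states with $n\ge0.95N$. If $u\ne0$ and $D\ge|u|e^{-N/4}$, then*

$${\rm Prob}_t(n\ge0.85N)\ge1-C\,\frac{\omega+|\xi|}{|u|}-C\sqrt{t/\tau}. \tag{11}$$

The condition on $D$ excludes only exponentially weak dephasing, for which coherent tunneling of the whole condensate can matter.

To prove Eq. (11), note that $Y=(N+1)\rho$ satisfies $\|Y\|^2\le20$. For a fixed real symmetric $X$, the matrix $[H,X]$ has no diagonal. Hence $|d\langle X,Y\rangle/dt|\le(\|[H,X]\|+D\|\partial_zX\|)\|\partial_zY\|$, and Eq. (6) gives

$$|{\rm Tr}\,X[\rho(t)-\rho(0)]|\le\big(\|[H,X]\|+D\|\partial_zX\|\big)\sqrt{10t/D}. \tag{12}$$

We may assume $\epsilon=2(\omega+|\xi|)/|u|\le1/50$, since otherwise Eq. (11) is trivial for large $C$. Let $\phi$ be zero below $1/2$, one above $4/5$, and linear in between. Let $\Theta$ project onto $J_z>0$. The operator $X_0=\phi(J_z^2/j^2)^2\Theta$ has initial expectation one and is bounded by the projector onto $n\ge0.85N$. We use the inequality $\|f(A)Z-Zf(B)\|\le{\rm Lip}(f)\|AZ-ZB\|$ for Hermitian $A$ and $B$, which follows by taking matrix elements between their eigenvectors.

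If $D\ge|u|$, then $E\le2D$, $\partial_zX_0=0$ and $\|[H,X_0]\|\le C\omega$. Equation (12) with $X=X_0$ proves the claim.

If $D<|u|$, then $E\le2|u|$. We put $\tilde H=2H/uj$ and $X=\phi(\tilde H)\Theta\phi(\tilde H)$. The same inequality gives $\|X-X_0\|\le C\epsilon$ and $\|\partial_zX\|\le C\omega/|u|$. For $|m|\le j/2$, a normalized eigenvector of $\tilde H$ with eigenvalue at least $1/2$ obeys, in the $J_z$ basis,

$$(\tfrac14-\epsilon)|\psi_m|\le\tfrac34\epsilon\,(|\psi_{m-1}|+|\psi_{m+1}|).$$

Thus $|\psi_m|\le e^{-1}\max|\psi_{m\pm1}|$, and iteration gives $|\psi_m|\le Ce^{-N/4}$ for $|m|\le1$. The commutator $[H,\Theta]$ involves only these values of $m$. Therefore $\|[H,X]\|\le C\omega N^2e^{-N/2}\le CD\omega/|u|$, and Eq. (12) again gives Eq. (11).

We now turn to the state $\rho_c$ conditioned on the photon record. Photons are counted at the rate $\Gamma\,{\rm Tr}(n^2\rho_c)$, and each count maps $\rho_c$ to $n\rho_cn$, up to normalization. The collisions are not observed. In Ref. [4], $\gamma$ and $\Gamma$ are of order $\kappa$, and $N\kappa$ is of order $\Omega$. Accordingly we let $N\to\infty$ with $\omega$, $\xi$, $u$ and

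$$\mu=j\Gamma>0,\qquad \nu=2j\gamma\ge0,\qquad \lambda=\mu+\nu$$

fixed. Then $\tau$ is of order $N$. Constants may now depend on the fixed parameters. We define

$$\eta=\frac\mu\lambda=\frac{\Gamma}{\Gamma+2\gamma},\qquad q=\frac{1-\sqrt\eta}{1+\sqrt\eta}.$$

Let $p_0\ge p_1\ge\dots$ be the eigenvalues of $\rho_c$, padded with zeros, and let $\mathbb E$ denote the average over records.

*Assume $(\xi,u)\ne(0,0)$. Let $t_N\to\infty$ in any manner, subject to $t_N\ge\tau$ if $\xi=0$. Then, for every sequence of initial states,*

$$\mathbb E\sum_{k\ge0}\big|p_k(t_N)-(1-q)q^k\big|\to0,\qquad \mathbb E\big|{\rm Tr}\,\rho_c(t_N)^2-\sqrt\eta\big|\to0. \tag{13}$$

There is no upper restriction on $t_N$, and the limit is independent of the tunneling, the bias and the interaction. The proof again has three steps. We show that the measurement localizes the state, that a localized state evolves as an oscillator, and that the oscillator acquires a geometric spectrum.

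For the first step, consider the depletion $N_{\rm ex}=j-|{\rm Tr}\rho_c{\bf J}|$, the smaller eigenvalue of the conditional one-body density matrix. We claim that, uniformly in $N$ and in the initial state,

$$\mathbb E\,N_{\rm ex}(t)\le C\qquad(\xi\ne0,\ t\ge1). \tag{14}$$

For $\xi=0$ we claim that ${\rm Prob}(N_{\rm ex}>K)\to0$ as $K\to\infty$, uniformly also in $t\ge\max(1,\tau/2)$.

Let $|{\bf v}\rangle$ be the atomic coherent state [15] along the unit vector ${\bf v}=(x,y,z)$. With $d{\bf v}$ the normalized area, put

$${\rm Op}(f)=(N+1)\int f({\bf v})|{\bf v}\rangle\langle{\bf v}|\,d{\bf v},\qquad Q({\bf v})=(N+1)\langle{\bf v}|\rho_c|{\bf v}\rangle.$$

Then $i[J_a,{\rm Op}(f)]={\rm Op}(({\bf e}_a\times{\bf v})\cdot\nabla f)$. Differentiating the binomial matrix elements of $|{\bf v}\rangle\langle{\bf v}|$ at fixed azimuth and integrating by parts gives

$$\tfrac12\{J_z,{\rm Op}(f)\}={\rm Op}\Big((j+1)zf-\tfrac12(1-z^2)\frac{\partial f}{\partial z}\Big).$$

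It follows that ${\rm Op}({\bf v})={\bf J}/(j+1)$ and

$${\cal L}^\dagger{\rm Op}(f)={\rm Op}\big(\dot{\bf v}\cdot\nabla f+O(j^{-1})\big),\qquad n\,{\rm Op}(f)\,n=j^2{\rm Op}\big((1+z)^2f+O(j^{-1})\big). \tag{15}$$

The errors are bounded pointwise by $C(|f|+|\nabla f|+|\nabla^2f|)/j$. The vector field is that of the mean-field flow $\Phi_t$,

$$\dot x=-(\xi+uz)y,\qquad \dot y=(\xi+uz)x-\omega z,\qquad \dot z=\omega y. \tag{16}$$

Relabel the interval $[t-1,t]$ as $[0,1]$, and let ${\cal N}_s$ count the photons in $[0,s]$. For $0\le r\le1$ define the difference between the predicted and the observed signal,

$$G(s,{\bf v})=\int_0^{\min(s,r)}[1+z(\Phi_{s'-s}{\bf v})]^2ds'-\frac{{\cal N}_{\min(s,r)}}{\mu j}.$$

We differentiate $e(s)=\mathbb E\,{\rm Tr}[\rho_c(s){\rm Op}(G^2)]$ using Eq. (15). For $s<r$, the explicit time dependence and ${\cal L}^\dagger$ contribute the symbol $2(1+z)^2G$. The jumps of $G$ contribute the operator $\Gamma n\,{\rm Op}[(G-1/\mu j)^2-G^2]\,n$, whose leading symbol is $-2(1+z)^2G$. These terms cancel, and for $s>r$ both are absent. The derivatives of $G$ on the sphere are bounded, so the remainder is at most $C(1+|G|)/j$. Thus $\dot e\le C(1+e)/j$, and $e(1)\le C/j$.

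Define ${\cal F}({\bf v})\in L^2[0,1]$ by ${\cal F}({\bf v})(r)=\int_0^r[1+z(\Phi_{s-1}{\bf v})]^2ds$. Integration over $r$ and the triangle inequality give

$$\mathbb E\iint Q({\bf v})Q({\bf v}')\,\|{\cal F}({\bf v})-{\cal F}({\bf v}')\|_{L^2}^2\,d{\bf v}\,d{\bf v}'\le C/j. \tag{17}$$

The function ${\cal F}({\bf v})$ determines $z$ along the orbit. By Eq. (16) it determines $y$ and $(\xi+uz)x$. It therefore determines ${\bf v}$, unless $\xi+uz\equiv0$. In that case $u\ne0$ and $z$ is constant, so $y=z=0$, $\xi=0$ and ${\bf v}=\pm{\bf e}_x$.

The differential of ${\cal F}$ is injective everywhere. Indeed, orbits are analytic and the south pole is not stationary, so $1+z$ has only isolated zeros. A vector in the kernel thus has $\delta z\equiv0$, then $\delta y\equiv0$ and $(\xi+uz)\delta x\equiv0$. This forces it to vanish, except possibly at $\pm{\bf e}_x$, where $\delta x=0$ by tangency.

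Let $U$ be empty if $\xi\ne0$, and a pair of small open caps around $\pm{\bf e}_x$ otherwise. By compactness, $|{\bf v}-{\bf v}'|\le C_U\|{\cal F}({\bf v})-{\cal F}({\bf v}')\|_{L^2}$ whenever ${\bf v}\notin U$. Moreover, $\int Q({\bf v}')|{\bf v}-{\bf v}'|^2d{\bf v}'\ge2(N_{\rm ex}+1)/(j+1)$ for every ${\bf v}$. Equation (17) now gives

$$\mathbb E\Big[(N_{\rm ex}+1)\Big(1-\int_UQ\,d{\bf v}\Big)\Big]\le C_U,$$

which proves Eq. (14). For $\xi=0$ and $t\ge\tau/2$, Eq. (5) gives $\mathbb E\int_UQ\,d{\bf v}\le C|U|$. Hence ${\rm Prob}(N_{\rm ex}>K)\le2C_U/K+2C|U|$, which proves the second claim.

For a positive operator $\sigma$ we now put

$$\Psi(\sigma)=\sup_k|p_k(\sigma)-(1-q)q^k\,{\rm Tr}\,\sigma|.$$

This functional is homogeneous, unitarily invariant and Lipschitz in the trace norm. In the other two steps we show that, for some $c_0>0$ and all $K,T>0$,

$$\limsup_{N\to\infty}\ \sup_{N_{\rm ex}(0)\le K}\mathbb E\,\Psi(\rho_c(T))\le C\sqrt{K+1}\,e^{-c_0T}. \tag{18}$$

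This suffices. We use the Markov property at time $t_N-T$, and let $N$, $T$ and $K$ tend to infinity in this order. Localization then gives $\mathbb E\Psi(\rho_c(t_N))\to0$. The sum in Eq. (13) is at most $2\sum_k\min\{(1-q)q^k,\Psi\}$, and $\sum_k(1-q)^2q^{2k}=\sqrt\eta$.

For the second step, take a sequence of initial states realizing the upper limit in Eq. (18). Let ${\bf v}_N(t)$ solve Eq. (16), starting in the direction of the mean spin. As in spin-wave theory [12], we pass to the frame rotating under $\omega J_x+(\xi+uz_N)J_z$. Its rotation matrix $O_N(t)$ is chosen to satisfy $O_N{\bf e}_z={\bf v}_N$. In this frame the Hamiltonian is $uL_N^2/2$ up to a scalar, and $n=\bar n+\sqrt jL_N$, where

$$\bar n=j(1+z_N),\qquad L_N=\frac{w_xJ_x+w_yJ_y+z_N(J_z-j)}{\sqrt j},\qquad {\bf w}=O_N^T{\bf e}_z.$$

We identify $|j,j-k\rangle$ with the number state $|k\rangle$ of an oscillator $a=(\hat x+i\hat p)/\sqrt2$, and extend $L_N$ by zero. The initial states obey ${\rm Tr}(\rho_Na^\dagger a)\le K$, which defines a compact set in trace norm. Along a subsequence, $\rho_N\to\rho$ and $O_N\to O$.

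Put $L=w_x\hat x+w_y\hat p$, with the limiting ${\bf w}$. The matrices $L_N$ and $L$ are tridiagonal, with entries at most $C\sqrt{k+1}$ in row $k$. On $[0,T]$ their entries differ by at most $\epsilon_N(k+1)$, where $\epsilon_N\to0$.

We use the linear form of the trajectory equation [16], with a reference average $\mathbb E_0$ under which ${\cal N}$ is Poisson with intensity $I=\Gamma\bar n^2$. A count multiplies the state vector by $n/\bar n$, and the drift between counts contains $-\Gamma(n^2-\bar n^2)/2$. We represent the dephasing by an independent Wiener process $B$. With $dM_N=(d{\cal N}-I\,dt)/\sqrt I$, the equation is exactly

$$d\psi=-\tfrac12(\lambda+iu)L_N^2\psi\,dt+L_N\psi\,(\sqrt\mu\,dM_N+i\sqrt\nu\,dB). \tag{19}$$

Its propagator $V_N$ preserves the mean squared norm. Averaging $V_N\rho_NV_N^\dagger$ over $B$ gives the unnormalized conditional state $\sigma_N$, and $\mathbb E\Psi(\rho_c)=\mathbb E_0\Psi(\sigma_N)$.

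First replace $M_N$ by a Wiener process $W$, and let $\psi(0)$ have finitely many Fock components. For later use we include in the estimates any integral $\zeta$ of a bounded deterministic function against $dW$. For $f=(1+a^\dagger a+|\zeta|^2)^p$, $p=1,2,\dots$, the drift of $\langle\psi|f|\psi\rangle$ is given by the operator

$$\frac{iu}2[L_N^2,f]-\frac\lambda2[L_N,[L_N,f]]+\sqrt\mu\,\{L_N,f'\}+\frac12f'',$$

where primes are derivatives in the direction $d\zeta/dW$. This matrix is banded with entries at most $C\sqrt{f_kf_l}$, so it is bounded by $Cf$. Gronwall's inequality bounds all these moments on $[0,T]$, uniformly in $N$.

The derivative of $\mathbb E_0\langle\psi_N|\psi_{N'}\rangle$ is the averaged matrix element of

$$\lambda L_NL_{N'}-\tfrac12(\lambda-iu)L_N^2-\tfrac12(\lambda+iu)L_{N'}^2,$$

which is $O(\epsilon_N+\epsilon_{N'})$ by the moment bounds. The solutions therefore converge in mean square. Their limit $V\psi(0)$ solves Eq. (19) with $L$ and $W$, and obeys the same moment bounds. By isometry the convergence extends to all initial vectors.

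We next restore the photon counts. An increment of $M_N$ has the characteristic exponent $\int I(e^{i\theta/\sqrt I}-1-i\theta/\sqrt I)dt$. Since $I\to\infty$ almost everywhere, dominated convergence gives the Wiener exponent. By Skorokhod's representation we may arrange $M_N(t)\to W(t)$ almost surely at all rational times.

Iterating Eq. (19) expresses its solution as an orthogonal sum of time-ordered multiple integrals. Their deterministic kernels are the same for $M_N$ and for $W$. Both noises have predictable quadratic variation $t$, so both maps from kernels to random vectors are isometries for the same kernel norm. The preceding estimate shows that the kernels converge in that norm.

The isometries converge strongly as well. It is enough to check indicators of products of ordered disjoint rational intervals. These give products of independent increments, which converge almost surely and have constant mean square. They therefore converge in mean square. We conclude that $V_N\psi\to V\psi$ for photon counting.

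Let $\sigma_T[X]$ denote the average of $V(T)XV(T)^\dagger$ over $B$. The singular value decomposition and the Cauchy-Schwarz inequality give

$$\mathbb E_0{\rm Tr}|\sigma_T[X]|\le{\rm Tr}|X|, \tag{20}$$

and likewise at finite $N$. Hence $\mathbb E\Psi(\rho_c(T))\to\mathbb E_0\Psi(\sigma_T[\rho])$. Truncating and normalizing $\rho$ does not increase ${\rm Tr}(\rho a^\dagger a)$. By Eq. (20), we need only bound this limit for finite matrices $\rho$.

For the third step, note that the geometric state satisfies $a\sigma=q\sigma a$. We construct a version of this relation that is transported by the dynamics. Let $A(t)$ be a complex linear combination of $\hat x$ and $\hat p$, so that $\chi=[A,L]$ is a number. We set

$$\dot A=(2\sqrt{\lambda\mu}+iu)\chi L,\quad A(0)=a,\qquad d\zeta=\sqrt\mu\,(1+q)\chi\,dW,\quad\zeta(0)=0,$$

and ${\cal A}X=AX-qXA$. If $L_l$ and $L_r$ denote left and right multiplication by $L$, then $[{\cal A},L_l]=\chi$ and $[{\cal A},L_r]=q\chi$. The operator $\hat\sigma=V\rho V^\dagger$ obeys

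$$d\hat\sigma={\cal G}\hat\sigma\,dt+\sqrt\mu\,\{L,\hat\sigma\}dW+i\sqrt\nu\,[L,\hat\sigma]dB,\qquad {\cal G}=-\frac{iu}2(L_l^2-L_r^2)-\frac\lambda2(L_l-L_r)^2.$$

By Itô's rule, $({\cal A}-\zeta)\hat\sigma$ obeys the same equation, apart from a changed $dB$ term and the additional drift

$$\Big\{\dot{\cal A}-\chi\big[iu(L_l-qL_r)+\lambda(1-q)(L_l-L_r)+\mu(1+q)(L_l+L_r)\big]\Big\}\hat\sigma.$$

Our value of $q$ satisfies $\lambda(1-q)=\sqrt{\lambda\mu}(1+q)$ and $\mu(1+q)=\sqrt{\lambda\mu}(1-q)$. The additional drift therefore vanishes. It follows that

$$({\cal A}-\zeta)\,\sigma_T[\rho]=\sigma_T[a\rho-q\rho a]. \tag{21}$$

To justify the last inference, multiply $({\cal A}-\zeta)\hat\sigma-V(a\rho-q\rho a)V^\dagger$ by $\exp(i\int\varphi\,dW+\frac12\int\varphi^2dt)$, with $\varphi$ a real step function, and average. By the moment bounds, the stochastic integrals have mean zero, and the result $Y$ has rapidly decreasing matrix elements. It solves $\dot Y={\cal G}Y+i\sqrt\mu\,\varphi\{L,Y\}$ with $Y(0)=0$. This equation cannot increase ${\rm Tr}(Y^\dagger Y)$, so $Y=0$. These exponentials determine integrable functions of $W$, which proves Eq. (21).

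The number $h=[A,A^\dagger]$ obeys $h(0)=1$ and $\dot h=4\sqrt{\lambda\mu}\,|\chi|^2$. We show that it grows exponentially. Suppose that $\chi$ vanishes on an interval for a nonzero solution $A$. Then $A$ is constant and commutes with $L$ and $\dot L$. Since $\dot{\bf w}=\omega O^T{\bf e}_y$, we have $[L,\dot L]=-i\omega x$, and so $x\equiv0$.

Equation (16) and analyticity then give $y\equiv0$ or $\xi+uz\equiv0$. The first alternative forces ${\bf v}=0$, and the second forces $x=\pm1$. Both are contradictions. By compactness of the set of initial frames and unit coefficient vectors, there is a $c_1>0$ such that

$$\int_t^{t+1}|\chi|^2ds\ge c_1|A(t)|^2\ge c_1h(t),$$

where $|A|$ is the norm of the coefficient vector. Hence $h(T)\ge C^{-1}e^{2c_0T}$, uniformly over all orbits.

The operator $\tilde a=[A-\zeta/(1-q)]/\sqrt h$ is a displaced and squeezed annihilation operator. Write $\sigma=\sigma_T[\rho]$ and $X=\tilde a\sigma-q\sigma\tilde a$. Equations (20) and (21) give

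$$\mathbb E_0{\rm Tr}|X|\le2\sqrt{(K+1)/h(T)}. \tag{22}$$

In the number basis of $\tilde a$,

$$X_{kl}=\sqrt{k+1}\,\sigma_{k+1,l}-q\sqrt l\,\sigma_{k,l-1}.$$

For $l\le k$ this implies $|\sigma_{k+1,l}|\le q|\sigma_{k,l-1}|+|X_{kl}|$, with $\sigma_{k,-1}=0$. The strictly lower triangle of $\sigma$ thus has Hilbert-Schmidt norm at most ${\rm Tr}|X|/(1-q)$.

For $l=k+1$ it implies $\sum_k|\sigma_{k+1,k+1}-q\sigma_{kk}|\le{\rm Tr}|X|$. Solving this recursion and comparing traces gives

$$\sum_k|\sigma_{kk}-(1-q)q^k\,{\rm Tr}\,\sigma|\le\frac{2\,{\rm Tr}|X|}{1-q}.$$

Weyl's eigenvalue inequality now yields $\Psi(\sigma)\le4\,{\rm Tr}|X|/(1-q)$. Together with Eq. (22), this proves Eq. (18) and hence Eq. (13).

These results separate the visibility from the purity. Let $N_b$ and $N_c$ be the conditional populations. We use the instantaneous relative visibility $\beta_r=|{\rm Tr}(\rho_cb^\dagger c)|/\sqrt{N_bN_c}$, without the backward propagation employed in Ref. [4]. The determinant of the one-body density matrix gives

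$$1-\beta_r^2=\frac{N_{\rm ex}(N-N_{\rm ex})}{N_bN_c}. \tag{23}$$

At the times covered by our localization bounds, $1-\beta_r$ is therefore of order $1/N$ in probability whenever both wells are macroscopically occupied. This holds for every fixed $\Gamma/\gamma>0$. The ratio of the rates instead sets the purity. For the values $\gamma/\Gamma=0.0625$ and $2.25$ of Ref. [4], the limiting purities are $0.94$ and $0.43$.

Localization does require an interaction or a bias. For $\xi=\kappa=0$, the map $\rho\mapsto(-1)^n\rho^*(-1)^n$, with complex conjugation in the number basis, commutes with the conditional evolution and reverses $J_x$. An initial number state then has ${\rm Tr}(\rho_cJ_x)=0$ on every record, while the mean of $J_x^2$ tends to $j(j+1)/3$ by Eq. (5). The mean depletion at long times is macroscopic.

In conclusion, the time $\tau$ of Eq. (3) determines the gap and the mixing time of the dephased two-mode junction in all parameter regimes, as well as the lifetime of a strongly self-trapped imbalance. Under photon counting the junction acquires a relative phase from an arbitrary initial state, and its conditional spectrum depends only on $\Gamma/\gamma$ for large $N$. We have not optimized the constants in Eqs. (4) and (5), and our proof of Eq. (13) gives no rate of convergence in $N$. For a symmetric trap we leave open whether the waiting time $\tau$ in that result can be shortened.

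---

[1] G. J. Milburn *et al.*, Phys. Rev. A **55**, 4318 (1997); A. Smerzi *et al.*, Phys. Rev. Lett. **79**, 4950 (1997).

[2] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005).

[3] J. Anglin, Phys. Rev. Lett. **79**, 6 (1997).

[4] J. Ruostekoski and D. F. Walls, Phys. Rev. A **58**, R50 (1998).

[5] Y. Khodorkovsky, G. Kurizki, and A. Vardi, Phys. Rev. Lett. **100**, 220403 (2008); F. Trimborn, D. Witthaut, and S. Wimberger, arXiv:0808.3679; G. Ferrini *et al.*, arXiv:0911.0655.

[6] For a review, see R. Fazio, J. Keeling, L. Mazza, and M. Schirò, arXiv:2409.10300. For a numerical study of the gap with particle loss, see S. Saha and R. Dasgupta, arXiv:2610.25222.

[7] D. Poletti, J.-S. Bernier, A. Georges, and C. Kollath, Phys. Rev. Lett. **109**, 045302 (2012).

[8] D. Fang, J. Lu, and Y. Tong, Phys. Rev. Lett. **134**, 140405 (2025); B. Li and J. Lu, arXiv:2406.09115.

[9] I. Bardet *et al.*, arXiv:1904.11043; L. Gao *et al.*, arXiv:2209.11684.

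[10] J. F. Corney and G. J. Milburn, Phys. Rev. A **58**, 2399 (1998); J. Javanainen and J. Ruostekoski, arXiv:1104.0820; M. Hiller *et al.*, arXiv:1206.6702.

[11] A. C. Doherty *et al.*, Phys. Rev. A **60**, 2380 (1999); Y. Minoguchi, P. Rabl, and M. Buchhold, arXiv:2108.04256; R. Sabbagh, O. Movilla Miangolarra, and T. T. Georgiou, arXiv:2503.15694.

[12] Z. Li, A. Delmonte, X. Turkeshi, and R. Fazio, arXiv:2405.12124; Z. Li, A. Delmonte, and R. Fazio, arXiv:2506.18624.

[13] J. Dolbeault, C. Mouhot, and C. Schmeiser, Trans. Am. Math. Soc. **367**, 3807 (2015).

[14] L. Hörmander, Acta Math. **119**, 147 (1967); J. J. Kohn, Proc. Symp. Pure Math. **23**, 61 (1973); J. Nash, Am. J. Math. **80**, 931 (1958).

[15] F. T. Arecchi *et al.*, Phys. Rev. A **6**, 2211 (1972).

[16] A. Barchielli and V. P. Belavkin, J. Phys. A **24**, 1495 (1991).
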